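# Minimal projective planes in ℝP³ without prescribed mean curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Wang and Yao proved that ℝP³ with a bumpy metric, or a metric of positive Ricci curvature, contains four minimal projective planes, or one minimal projective plane and two minimal spheres. We give a short proof that uses only the classical Simon–Smith regularity theory. The main step is a new proof of multiplicity one. We subtract from the area a small multiple of the variance of the height of the surface in a few tiny cylinders. This rewards separating sheets but creates no new critical points.

## 1. Introduction

All surfaces are smooth and embedded. For a connected closed minimal surface $\Sigma$, let $\tilde\Sigma$ be $\Sigma$ if it is two-sided, and its two-sided double cover otherwise. A metric is *bumpy* if every $\tilde\Sigma$ is nondegenerate. Bumpy metrics are dense [W17]. The proof in [LWY] uses bumpiness to mean that all antipodally invariant minimal surfaces in $S^3$ are nondegenerate, which implies our condition.

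**Theorem A** ([LWY, Theorem 1.2]). *Let $\mathbb{RP}^3$ have a bumpy metric or a metric of positive Ricci curvature. Then it contains either*

1. *four distinct minimal projective planes, or*
2. *one minimal projective plane and two distinct minimal spheres.*

*If the Ricci curvature is positive, the first alternative holds.*

**Previous work.** One minimal projective plane comes from minimizing area [MSY, BBEN]. Haslhofer and Ketover [HK] found a second when $\mathrm{Ric}>0$. The obstacle to finding more is multiplicity.

Wang and Zhou [WZ], following Zhou [Z], proved multiplicity one for separating surfaces. They built a min-max theory for the functional $|\partial\Omega|-\int_\Omega h$. Its critical points are $C^{1,1}$ surfaces with touching sheets, and their regularity rests on Sarnataro–Stryker [SS]. To treat one-sided surfaces, [LWY] redevelops that theory equivariantly. The later multiplicity one theorems for Simon–Smith theory that I know of, such as [CL, SSWZ], take the same route. I know of no other proof of Theorem A.

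**What is new.** We prove Theorem A without prescribed mean curvature, $C^{1,1}$ regularity or equivariant min-max. No result of [LWY], [WZ] or [SS] is used. They are replaced by Theorem B, which does not require the surfaces to bound anything.

Write $|\cdot|$ for area or mass, and fix $N$ and $\sigma>0$. A *family* is a continuous map $\Phi$ from a compact set $X\subset\mathbb R^N$ to the space of closed surfaces in a closed Riemannian three-manifold $(M,g)$. A set $\Lambda$ of families is *saturated* if it is closed under replacing $\Phi(x)$ by $\psi^x_1(\Phi(x))$. Here $\psi^x$ is any isotopy of $M$ that depends continuously on $x$ and is trivial when $|\Phi(x)|\le\sigma$. The *width* is
$$W=\inf_{\Phi\in\Lambda}\max_x|\Phi(x)|.$$

**Theorem B.** *Let $\Lambda$ be saturated with $W>\sigma$. Suppose that $\tilde\Sigma$ is nondegenerate for every connected closed minimal surface $\Sigma$ with $|\Sigma|\le W$. Then there are surfaces $S_j$, isotopic to members of families in $\Lambda$ and almost minimizing in small annuli, that converge to a varifold $\sum m_i\Sigma_i$ of mass $W$. The $\Sigma_i$ are disjoint connected closed minimal surfaces, and $m_i=1$ whenever $\tilde\Sigma_i$ is unstable.*

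The proof uses a functional $F\le|\cdot|$ that differs from area only in tiny cylinders. Outside the cylinders, its min-max critical points are smooth by the classical theory. Inside them no regularity theory is needed, because the maximum principle suffices. It follows that $F$ has the same width as area. But two nearby sheets can be pulled apart in many disjoint places, each time lowering $F$. The Almgren–Pitts combinatorial argument forbids this.

Perturbing the functional, and extracting a Jacobi field from the gap between sheets, are ideas used in [Z, WZ]. Our logarithmic cutoff plays the same role as in the catenoid estimate [KMN]. Proposition 8 is essentially [WZ, Proposition 8.8], and we reprove it with a conformal version of Song's cylindrical ends [So]. Section 9, which is not needed for Theorem A, also recovers the equivariant multiplicity one theorem of [LWY].

## 2. Classical facts

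A surface $S$ is *$\varepsilon$-almost minimizing* ($\varepsilon$-a.m.) in an open set $A$ if no isotopy $\psi$ supported in $A$ satisfies both
$$|\psi_sS|\le|S|+\varepsilon/8\ \text{ for all } s,\qquad |\psi_1S|\le|S|-\varepsilon .$$
A sequence $S_j$ is *a.m. in small annuli* in an open set $O$ if, for some $\varepsilon_j\to0$, the following holds. For each $p\in O$ and each sufficiently small annulus centred at $p$, the surface $S_j$ is $\varepsilon_j$-a.m. in that annulus for large $j$.

If $S_j\to V$ and $S_j$ is $\varepsilon_j$-a.m. in $A$, then $V$ is stationary and stable in $A$. Otherwise a fixed flow, run forwards or backwards, would lower $|S_j|$ monotonically by a fixed amount.

We use basic varifold theory [Si] (monotonicity, constancy, integral compactness) and the following results.

**(F1) Regularity** [CD, Theorem 7.1 and Proposition 6.3]. If $S_j\to V$, $V$ is stationary in $O$, and $S_j$ is a.m. in small annuli in $O$, then in $O$ the varifold $V$ is a properly embedded minimal surface with integer multiplicities. The theorem is stated there for $O=M$, and its proof is local.

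**(F2) Genus** [DP, Theorem 1.6]. If moreover $O=M=S^3$ and the $S_j$ are spheres, then every component of $V$ is a sphere.

**(F3) Replacements** [DP, Proposition 3.2], [CD, Lemma 7.4]. Let $B$ be a sufficiently small geodesic ball and let $S$ be transverse to $\partial B$. Minimize $|\psi_1S|$ over isotopies supported in $B$ with $|\psi_sS|\le|S|+\varepsilon/8$ for all $s$. In $B$, any varifold limit of a minimizing sequence is a stable minimal surface of multiplicity one with boundary $S\cap\partial B$.

**(F4) Stable surfaces.** Properly embedded stable minimal surfaces of bounded area in a ball subconverge smoothly, with multiplicity, on compact subsets [Sc]. Such a surface in a punctured ball extends smoothly across the puncture ([Sc] and [MPR, Theorem 1.2]).

**(F5) Maximum principle** [SW], [W10, Theorem 4]. Suppose a stationary varifold lies in a mean convex region and touches a component $T$ of its boundary. Then $T$ is minimal and lies in the support. If the varifold is integral, $T$ is a connected component of the support.

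**(F6) Compactness** [CS, W87]. If $g_n\to g$ smoothly on $S^3$ and $\mathrm{Ric}_g>0$, then $g_n$-minimal spheres of bounded area subconverge smoothly, with multiplicity one, to a $g$-minimal sphere.

**(F7) Stable spheres** [MSY]. Between two disjoint unstable minimal spheres in $S^3$ lies a stable minimal sphere. One pushes both spheres along their first eigenfunctions to get a mean convex shell, and minimizes in the isotopy class of a boundary sphere.

## 3. Three elementary lemmas

Put $d=3^N$ and $L=d(d+1)$. A *separated collection* consists of $L$ open sets, any two of which satisfy
$$\operatorname{dist}(A,A')>\min(\operatorname{diam}A,\operatorname{diam}A').$$
Examples are tiny balls about distinct points, and concentric annuli at widely spaced scales.

Call a varifold *tame in $O$* if, in $O$, it is a properly embedded minimal surface with integer multiplicities, and it is stable in some member of every separated collection in $O$. Stability here refers to compactly supported ambient vector fields.

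**Lemma 1.** *Let $\mathcal P_j$ be properties of open sets that pass to open subsets. Suppose that, for each separated collection of sets $A\Subset O$ and all large $j$, some member has $\mathcal P_j$. Call $A$ good if it has $\mathcal P_j$ for all large $j$. After passing to a subsequence, all sufficiently small annuli about each point of $O$ are good, and all but finitely many points of $O$ have a good neighbourhood.*

*Proof.* Let $\mathcal U$ consist of the finite unions of sets from a countable base. Pass to a subsequence so that, for each set in $\mathcal U$, the property $\mathcal P_j$ is eventually true or eventually false. If either conclusion fails, there is a separated collection of annuli or balls with no good member. Enlarge its members slightly to sets in $\mathcal U$. For large $j$ none of these has $\mathcal P_j$, a contradiction. ∎

**Lemma 2.** *Let $V_n\to V$, with $V$ stationary in $O$, and let $Q\subset O$ be finite. Suppose that $V_n$ is tame in each open set $O'\Subset O\setminus Q$ for large $n$. Then $V$ is tame in $O$, and a subsequence converges smoothly in $O$ away from a finite set.*

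*Proof.* Lemma 1, applied to stability, and (F4) give smooth convergence away from a finite set. Stability passes to limits, so $V$ is stable in some member of every separated collection compactly contained in $O\setminus Q$. Hence $V$ is stable in a punctured ball about each point of $O$, since otherwise we could choose $L$ separated unstable annuli. By (F4), $V$ is smooth in $O$. Points have zero capacity, so destabilizing variations can be chosen to vanish near $Q$. Thus $V$ is tame in $O$. ∎

Let $D_r\subset\mathbb R^2$ be the disc of radius $r$, and fix $\alpha\in(0,1)$.

**Lemma 3.** *There is $\delta>0$ with the following property. Let $V$ be stationary near $C=\bar D_1\times[-3,3]$ for a smooth metric that is $\delta$-close to Euclidean in $C^4$. Suppose that $\operatorname{spt}V\cap C\subset\bar D_1\times[-1,1]$. Suppose also that near $\partial D_1\times[-3,3]$ the support is the graph of a smooth function $u$ with $\|u\|_{C^3(\partial D_1)}<\delta$. Then $\operatorname{spt}V\cap C$ is the graph of a function of $C^{2,\alpha}$ norm at most $1$.*

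*Proof.* The implicit function theorem perturbs the horizontal discs into minimal graphs $T_s$, $|s|\le2$, with boundary values $u+s$. They foliate a region containing $\bar D_1\times[-1,1]$.

Take the largest $s$ for which $T_s$ meets $\operatorname{spt}V$. If $s>0$, the contact is interior, so (F5) gives $T_s\subset\operatorname{spt}V$. This is false at the boundary. The same argument from below gives $\operatorname{spt}V\cap C\subset T_0$, and (F5) gives equality. ∎

## 4. The perturbed functional

Let $Q$ be a finite set of points, with a connected closed minimal surface $\Sigma_p$ chosen through each $p\in Q$. Near $p$ use Fermi coordinates $(x,t)$, where $x$ is a normal coordinate on $\Sigma_p$ centred at $p$ and $t$ is the signed distance to $\Sigma_p$. For small $r$ put
$$C_p(r)=\{|x|<r,\ |t|<r\},\qquad U=\bigcup_{p\in Q}\overline{C_p(r)}.$$
Fix a smooth function $0\le\chi\le1$ that is compactly supported in $\{|x|,|t|<1\}$ and equals $1$ on $\{|x|,|t|\le\frac12\}$. Set $\chi_p=\chi(x/r,t/r)$.

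For $0<\kappa<\frac18$ and $\rho>0$, define
$$P_p(V)=\frac{\kappa}{r^2}\min_{|a|\le r}\int\chi_p\,(t-a)^2\,d\|V\|,\qquad f(P)=\frac{\rho P}{\rho+P},$$
$$F(V)=|V|-\sum_{p\in Q}f(P_p(V)).$$
The minimum is attained at the $\chi_p$-weighted mean $a_p(V)$ of $t$. If $\int\chi_p\,d\|V\|=0$, we set $a_p(V)=0$.

Let $W_F=\inf_\Lambda\max F\circ\Phi$. Then $W-\rho\,\#Q\le W_F\le W$. We always take $\rho\,\#Q<W-\sigma$, so that $W_F>\sigma$.

To differentiate $P_p$ along a flow we may hold the minimizer $a$ fixed. This is also correct when $\int\chi_p\,d\|V\|=0$, since the derivative then vanishes for every $a$. So the first variation $\delta F(V)(Z)$ is continuous in $V$. It equals the first variation of $V$ in the metric $wg$, where
$$w=1-\frac\kappa{r^2}\sum_{p\in Q}\theta_p\,\chi_p\,(t-a_p)^2 \tag{1}$$
with $a_p=a_p(V)$ and $\theta_p=f'(P_p(V))\in[0,1]$. Since $Pf'(P)\le\rho$,
$$\int(1-w)\,d\|V\|\le\rho\,\#Q. \tag{2}$$

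Given a surface $S$ and an isotopy $\psi$ supported in an open set $A$, define the *cost*
$$c(s)=|\psi_sS|-|S|-\sum_{p:\ \overline{C_p(r)}\subset A}f(P_p(\psi_sS)).$$
Call $\psi$ an *$\varepsilon$-move* if $c(s)<\varepsilon$ for all $s$ and $c(1)<-\varepsilon$. If $A$ carries no $\varepsilon$-move of $S$, then $S$ is $2\varepsilon$-a.m. in $A$.

The next proposition is the Almgren–Pitts argument [P], arranged to cover our two uses of it.

**Proposition 4.** *Let $(E,O)=(F,M\setminus U)$. Alternatively, assume $W_F=W$ and let $(E,O)=(|\cdot|,M)$. Let $\Phi_j\in\Lambda$ satisfy $\max E\circ\Phi_j\to W_F$. After passing to a subsequence, there are $\varepsilon_j\to0$, parameters $x_j$, and surfaces $S_j$ isotopic to $\Phi_j(x_j)$ such that:*

*(a) $S_j$ and $\Phi_j(x_j)$ converge to the same varifold $V$, with $E(V)=W_F$ and $\delta E(V)=0$;*

*(b) every separated collection in $O$ has a member carrying no $\varepsilon_j$-move of $S_j$;*

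*(c) $S_j$ is a.m. in small annuli in $O$, and $V$ is tame in $O$.*

*Proof.* **Tightening.** Work in a compact metric space of varifolds of bounded mass. Fix $\sigma'\in(\sigma,W_F)$ and $\eta>0$. Let $\mathcal K$ be the set of varifolds of mass at least $\sigma'$ at distance at least $\eta$ from $\{\delta E=0\}$.

Cover $\mathcal K$ by finitely many open sets $\mathcal N_l\subset\{|\cdot|>\sigma\}$, each with a vector field $Z_l$ such that $\delta E(\cdot)(Z_l)<-1$ on $\mathcal N_l$. Choose continuous $\beta_l\ge0$, compactly supported in $\mathcal N_l$, with $\sum\beta_l\ge1$ on $\mathcal K$. Flow each $V$ along $\sum\beta_l(V)Z_l$ for a small fixed time $\tau$. This moves $V$ by less than $\eta$, never raises $E$, and lowers $E$ by at least $\tau$ on $\mathcal K$.

Take $\varepsilon<\eta$ with $(d+1)\varepsilon<\tau$ and $W_F-d\varepsilon>\sigma'$. Apply the flow to some $\Phi_j$ with $\max E\circ\Phi_j<W_F+\varepsilon$, and call the result $\Phi$. On the compact set
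$$K=\{x:E(\Phi(x))\ge W_F-d\varepsilon\},$$
the surface $\Phi(x)$ is within $2\eta$ of $\{\delta E=0\}$.

**Patching.** We claim that $\Phi(x)$ satisfies (b), with this $\varepsilon$, for some $x\in K$. Suppose not. Then each $x\in K$ has a separated collection in $O$ all of whose members carry $\varepsilon$-moves. These remain moves for nearby parameters.

Take a fine cubical grid in $\mathbb R^N$. For each closed cube $I$ meeting $K$, let $I^*$ be the open concentric cube of twice the size. If the grid is fine enough, one list of $L$ separated sets and moves works throughout $I^*\cap X$, and the areas there exceed $\sigma$. Each $I^*$ meets at most $d-1$ others, which we call its neighbours.

We select $d+1$ sets from each list so that sets selected for neighbours are disjoint. Among the unselected sets in all unfinished lists, select one of least diameter. Delete the unselected sets that meet it from the unfinished neighbouring lists, and repeat. By separation, each such list loses at most one set at each step. It therefore loses at most $(d-1)(d+1)=L-(d+1)$ sets in total, so the selection succeeds.

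Choose continuous functions $\tau_I:\mathbb R^N\to[0,d+1]$, compactly supported in $I^*$ and equal to $d+1$ on $I$. At the parameter $y$, for each $I$, run the selected moves of $I$ one after another for total time $\tau_I(y)$. This defines $\Phi'\in\Lambda$.

The moves started at $y$ have disjoint supports. So, for either choice of $(E,O)$, the value $F(\Phi'(y))$ is at most $E(\Phi(y))$ plus the sum of their costs. At most $d$ of these moves are incomplete. If $y\notin K$, this gives $F(\Phi'(y))<W_F$. If $y\in K$, at least $d+1$ moves are complete, and
$$F(\Phi'(y))<W_F+\varepsilon+d\varepsilon-(d+1)\varepsilon=W_F .$$
This contradicts the definition of $W_F$ and proves the claim.

Letting $\eta\to0$ gives (a) and (b). The varifold $V$ is stationary for $g$ in $O$. So (c) follows from (b), Lemma 1, (F1), and the stability of limits of a.m. surfaces. ∎

## 5. Proof of Theorem B

Assume the hypotheses of Theorem B. Let $\mathcal T$ be the set of varifolds of mass $W$ that are tame in $M$. We first show that the perturbation creates no new critical points near $\mathcal T$.

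**Lemma 5 (rigidity).** *Let $V\in\mathcal T$. Suppose that for each $p\in Q\cap\operatorname{spt}V$, the surface $\Sigma_p$ is a component of $V$ and $\tilde\Sigma_p$ is unstable. Let $\kappa$ and $r$ be smaller than a constant depending only on $V$ and $Q$.*

*Let $V_n\to V$, where $V_n$ is tame in $M\setminus U$ and stationary for a metric $w_ng$ of the form (1), with $a_p=a_p(V_n)$ and any $\theta_p\in[0,1]$. Then $V_n=V$ for large $n$.*

*Proof.* We may pass to subsequences. So assume that the $\theta_p$ and $a_p$ converge and, by Lemma 2, that $V_n\to V$ smoothly outside $U$ and a finite set $Y$.

By monotonicity, $\operatorname{spt}V_n\setminus U$ lies in any given neighbourhood of $\operatorname{spt}V$ for large $n$. If $p\in Q\setminus\operatorname{spt}V$, the part of $V_n$ near $p$ is therefore stationary and compactly supported in a nearly Euclidean ball. Testing with the position vector shows that this part vanishes.

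Fix a component $\Sigma$ of $V$. It suffices to show that $\operatorname{spt}V_n\subset\Sigma$ near $\Sigma$. The constancy theorem then gives constant multiplicities, which are integers converging to those of $V$. Lift everything to a tubular neighbourhood of $\tilde\Sigma$, treating the lifts of points of $Q$ as separate points. Let $J$ be the Jacobi operator of $\tilde\Sigma$.

Suppose $\tilde\Sigma$ is stable. Then it is strictly stable and contains no point of $Q$. If $\phi_1>0$ is its first eigenfunction, the regions $\{|t|\le s\phi_1\}$ are strictly mean convex for small $s>0$. So (F5) gives the claim. From now on assume that $\tilde\Sigma$ is unstable.

**Step 1: there is only one sheet.** About each $p\in Q\cap\tilde\Sigma$, remove from $\tilde\Sigma$ a closed disc of radius in $(r,2r)$ whose boundary misses $Y$. Also remove tiny discs about the remaining points of $Y$. Points have zero capacity, so for small $r$ the remaining connected domain $\Omega$ is still unstable.

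Over a neighbourhood of $\bar\Omega$, the support of $V_n$ consists of ordered $g$-minimal graphs tending smoothly to $0$. Suppose there are at least two. Normalize the difference of two of them at a point. By the Harnack inequality it subconverges to a positive Jacobi field on $\Omega$, contradicting instability. So there is exactly one graph.

Rescale each removed disc to unit size. The metric $w_ng$ becomes as close to Euclidean as we wish, because $\kappa$ and the radii are small. Lemma 3 fills in each disc. Hence the support of $V_n$ is the graph of a single function $u_n$ on $\tilde\Sigma$. By varifold convergence and elliptic estimates, $u_n\to0$ smoothly.

**Step 2: the sheet is $\tilde\Sigma$.** The multiplicity on the graph is constant, so $a_p(V_n)$ is a weighted mean of $u_n$. The minimal surface equation for $w_ng$ reads
$$-Ju_n=\frac{2\kappa}{r^2}\sum_p\theta_p\,\chi_p(\cdot,0)\,\big(u_n-a_p(V_n)\big)+e_n,\qquad \|e_n\|_{C^\alpha}=O\big(\|u_n\|_{C^{2,\alpha}}^2\big).$$
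Suppose $u_n\not\equiv0$. By Schauder estimates, $u_n/\|u_n\|_{C^{2,\alpha}}$ subconverges in $C^2$ to a nonzero solution of
$$-Ju=\frac{2\kappa}{r^2}\sum_p\theta_p\,\chi_p\,(u-\bar u_p),$$
where $\bar u_p$ is the $\chi_p$-weighted mean of $u$.

The Poincaré inequality gives $\int\chi_p(v-\bar v_p)^2\le Cr^2\int_{D_r}|\nabla v|^2$. Hence, for all $v\in H^1(\tilde\Sigma)$,
$$\Big|\int vJu\Big|=\frac{2\kappa}{r^2}\Big|\sum_p\theta_p\int\chi_p(u-\bar u_p)(v-\bar v_p)\Big|\le C\kappa\,\|u\|_{H^1}\|v\|_{H^1},$$
with $C$ independent of $r$. By nondegeneracy, $J:H^1\to H^{-1}$ is invertible. For small $\kappa$ this forces $u=0$, a contradiction. ∎

Next we show that the perturbation detects multiplicity. Let $A_p=C_p(4R)$, where $R$ is small enough for Lemma 3 and (F3) to apply to $g$ at scale $R$.

**Lemma 6 (splitting).** *Given $R$ and $\kappa$, the following holds for all small $r$ and all $\rho$. Let $\varepsilon_j\to0$ and $S_j\to V$, where $V=m\Sigma_p$ in $A_p$ for an integer $m\ge2$. Then $A_p$ carries an $\varepsilon_j$-move of $S_j$ for all large $j$.*

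*Proof.* Suppose not. Along a subsequence, $S_j$ is then $2\varepsilon_j$-a.m. in $A_p$. Choose a geodesic ball $B$ with $C_p(R/4)\Subset B\Subset C_p(R)$ and with boundary transverse to every $S_j$. Apply (F3) with $\varepsilon=2\varepsilon_j$. We obtain minimizing sequences $S_{j,l}\to V_j$ as $l\to\infty$, with $|S_{j,l}|\le|S_j|$.

Any limit $V'$ of the $V_j$ is stationary in $A_p$. Otherwise the isotopy from $S_j$ to $S_{j,l}$, followed by a fixed flow, would violate the a.m. property. Also $V'=V$ outside $\bar B$. Lemma 3, applied to $V+V'$, and the constancy theorem give $V'=V$.

By (F3) and (F4), in $C_p(R/4)$ the varifold $V_j$ therefore consists of $m$ distinct minimal graphs $u_{j,1}<\dots<u_{j,m}$, all tending smoothly to $0$.

Let $\phi\in C_c^\infty(D_{R/4})$ be a logarithmic cutoff, so that $0\le\phi\le1$, $\phi=1$ on $D_r$, and $\|\phi\|_{H^1}\to0$ as $r\to0$. Raise the top sheet to $u_{j,m}+s\phi$, for $0\le s\le s_0$, by an isotopy supported in $C_p(R/4)$ that fixes the other sheets. Call the result $V_j(s)$. Here $s_0>0$ is small, depending on $r,\phi,\kappa,\rho$ but not on $j$.

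The top sheet is minimal, so for small $r$ we have
$$|V_j(s)|\le|V_j|+Cs^2\|\phi\|_{H^1}^2\le|S_j|+\kappa s^2/16,$$
where $C$ is independent of $r$ and $j$.

Over $D_{r/2}$, the top and bottom sheets lie in $\{\chi_p=1\}$ and their heights differ by at least $s$. For every $a$, the sum of $(t-a)^2$ over these two sheets is thus at least $s^2/2$. Hence $P_p(V_j(s))\ge\kappa s^2/4$. Since $f$ is increasing and $f(P)\ge P/2$ for $P\le\rho$, we get
$$|V_j(s)|-|S_j|-f\big(P_p(V_j(s))\big)\le-\kappa s^2/16 .$$

Take $j$ large, with $\varepsilon_j<\kappa s_0^2/16$, and then take $l$ large. The isotopy from $S_j$ to $S_{j,l}$, followed by the raising isotopy, is an $\varepsilon_j$-move. This is a contradiction. ∎

**Proof of Theorem B.** By Lemmas 2 and 5 with $Q=\emptyset$, the set $\mathcal T$ is compact and discrete, hence finite. List the components of its members. On each listed $\Sigma$ with $\tilde\Sigma$ unstable, choose $L$ points $p$ lying on no other listed surface, and set $\Sigma_p=\Sigma$. These points form $Q$.

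Choose $R$ so small that any $L$ of the sets $A_p$ are separated, and $A_p$ meets no listed surface other than $\Sigma_p$. Then $F=W$ on $\mathcal T$. Fix $\kappa$ and $r_0$ so that Lemma 5 applies to every $V\in\mathcal T$ when $r\le r_0$.

*Claim 1. For small $r$, every stationary varifold of mass $W$ that is tame in $M\setminus U$ belongs to $\mathcal T$.*

Take counterexamples $V_n$ with $r_n\to0$. By Lemma 2 they subconverge to some $V\in\mathcal T$. Lemma 5, with $r=r_0$ and $\theta_p=0$, gives $V_n=V$ for large $n$. This is a contradiction.

Fix $r\le r_0$ satisfying Claim 1 and Lemma 6.

*Claim 2. For small $\rho$, we have $W_F=W$.*

Suppose $W_F<W$ along a sequence $\rho_n\to0$. Proposition 4 with $E=F$ gives varifolds $V_n$ that are tame in $M\setminus U$, are stationary for metrics $w_ng$ of the form (1), and satisfy $F(V_n)=W_F$. Pass to limits $V_n\to V$ and $w_n\to w$. Then $|V|=W$, and $V$ is stationary for $wg$.

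By (2), the nonnegative function $1-w$ vanishes on $\operatorname{spt}V$, and hence so does its gradient. So $V$ is stationary for $g$. Lemma 2 and Claim 1 give $V\in\mathcal T$. By Lemma 5, $V_n=V$ for large $n$. Then $W_F=F(V)=W$, a contradiction.

Fix such a $\rho$. We may now apply Proposition 4 with $(E,O)=(|\cdot|,M)$. It gives $S_j\to V\in\mathcal T$, a.m. in small annuli. Suppose a component $\Sigma$ with $\tilde\Sigma$ unstable has multiplicity at least $2$. By Lemma 6, all $L$ sets $A_p$ with $p\in\Sigma$ carry $\varepsilon_j$-moves for large $j$. This contradicts Proposition 4(b). ∎

## 6. Sweepouts by spheres and projective planes

Let $\mathcal S$ be the space of spheres in $M=S^3$, or of projective planes in $M=\mathbb{RP}^3$. A projective plane lifts to a sphere in $S^3$. The antipodal map exchanges the two sides of this sphere, because it preserves the orientation of $S^3$ and reverses that of the sphere.

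By the isoperimetric inequality, choose $\sigma$ so that every $S\in\mathcal S$ whose lift bisects the volume of $S^3$ has $|S|\ge2\sigma$. Put $\mathcal S_0=\{|S|<\sigma\}$. This set is empty for $\mathbb{RP}^3$. The choice of a side of the lift defines a double cover of $\mathcal S$, and the smaller side gives a section over $\mathcal S_0$. Together they define a class $\lambda\in H^1(\mathcal S,\mathcal S_0;\mathbb Z_2)$.

A *$k$-sweepout* is a map $\Phi:(X,X_0)\to(\mathcal S,\mathcal S_0)$ with $\Phi^*\lambda^k\ne0$, where $(X,X_0)$ is a compact polyhedral pair in $\mathbb R^7$. The $k$-sweepouts form a saturated set. Call its width $W_k$. We use two cases.

* **$\mathbb{RP}^3$, with $k=0,1,2,3$.** The linear projective planes form a family parametrized by $\mathbb{RP}^3$. The double cover pulls back to $S^3\to\mathbb{RP}^3$, so this family is a $k$-sweepout.
* **$S^3$, with $k=1,2$.** Let $S_a=\{a_0+a_1x_1+a_2x_2=0\}$, where $[a]\in\mathbb{RP}^2$ satisfies $a_0^2\le(1-\epsilon)(a_1^2+a_2^2)$ and $\epsilon$ is small. The parameter space $X$ is a Möbius band. Crossing the band turns the smaller side into the larger one. So $\lambda$ pulls back to the generator of $H^1(X,\partial X)=H^1(\mathbb{RP}^2)$, whose square is nonzero.

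In both cases $W_k\ge2\sigma$. On $S^3$ this holds because $\lambda$ vanishes on any family with no bisecting sphere.

Small annuli lift isometrically to $S^3$, so (F2) applies to the lifted sequences. Thus the limits given by Theorem B, and by Proposition 4 with $Q=\emptyset$, consist of spheres and projective planes.

**Lemma 7 (Lusternik–Schnirelmann).** *If there are only finitely many minimal spheres and projective planes of area at most $W_{k+1}$, then $W_k<W_{k+1}$.*

*Proof.* Clearly $W_k\le W_{k+1}$. Suppose both equal $W$. Let $\mathcal C$ be the finite set of varifolds of mass $W$ made of disjoint minimal spheres and projective planes with integer multiplicities.

The double cover is trivial over a varifold neighbourhood $\mathcal N$ of $\mathcal C$. Indeed, given $V\in\mathcal C$, take a small ball in $S^3$ away from the lift of $V$. For $S$ near $V$, choose the side that contains more than half of this ball. The relative isoperimetric inequality shows that this is a well-defined continuous choice.

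Let $\mathcal N'\subset\mathcal N$ be a closed neighbourhood of $\mathcal C$ missing $\mathcal S_0$. For $c>W$, the class $\lambda^{k+1}$ is nonzero on $\mathcal S^c=\{|S|<c\}$. This space is the union of the open sets $\mathcal S^c\cap\mathcal N$ and $\mathcal S^c\setminus\mathcal N'$, and $\lambda$ vanishes on the first. By the relative cup product, $\lambda^k\ne0$ on $(\mathcal S^c\setminus\mathcal N',\mathcal S_0)$.

A relative cycle detecting $\lambda^k$ is carried by a $k$-dimensional polyhedron, which embeds in $\mathbb R^7$. Letting $c\downarrow W$, we get a minimizing sequence of $k$-sweepouts that avoids $\mathcal N'$. But by Proposition 4 with $Q=\emptyset$, some of their members converge to an element of $\mathcal C$. This is a contradiction. ∎

## 7. Balls with stable boundary

**Proposition 8.** *Let $B\subset(S^3,g)$ be a ball with strictly stable minimal boundary $\Sigma$. Suppose all closed minimal surfaces in its interior are nondegenerate. Then its interior contains two minimal spheres.*

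*Proof.* Suppose the interior contains at most one. If there is one and it is stable, replace $B$ by the ball it bounds. So we may assume that the interior contains either no minimal sphere, or exactly one, $\Gamma$, which is unstable.

**Closing up $B$.** Near $\Sigma$ put $s=t/\phi_1$, where $t$ is the outward signed distance and $\phi_1>0$ is the first eigenfunction. Following the gradient lines of $s$, write $g=b^2ds^2+g_s$ on $\Sigma\times[-\delta,\delta]$. Write the area form of $g_s$ as $e^{\omega(y,s)}dA$, where $dA$ is that of $\Sigma$. Then $\omega=\partial_s\omega=0$ at $s=0$. Strict stability gives $\partial_s\omega<0$ for $-\delta\le s<0$ if $\delta$ is small.

Extend the metric, in the same form, to a metric $\hat g$ on $B\cup(\Sigma\times[0,\infty))$ that equals $ds^2+\gamma$ for $s\ge1$. Here $\gamma$ is a round metric with area form $dA$, which exists by Moser's theorem. This extends $\omega$, with $\omega=0$ for $s\ge1$.

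Beyond $s=n$, replace the cylinder by a smooth cap $ds^2+\zeta(s-n)^2\gamma$. The fixed function $\zeta$ satisfies $\zeta=1$ on $(-\infty,0]$, $\zeta'<0$ on $(0,2]$ and $\zeta(2)=0$. This gives a three-sphere $(M_n,\hat g_n)$.

Choose a smooth $h_n$ with $h_n(s)=s$ for $s\le-1/n$, with $0<h_n'\le1$ for $s<n+1$, and with $h_n=0$ for $s\ge n+1$. Set
$$g_n=v_n\hat g_n,\qquad v_n=e^{\omega(y,h_n(s))-\omega(y,s)} .$$
These metrics have three properties.

* $g_n=g$ on $B\setminus\{s\ge-1/n\}$.
* The slices have area form $\zeta^2e^{\omega(y,h_n(s))}dA$, which has negative $s$-derivative. So the regions $\{s\ge c\}$, $c\ge-\delta$, are strictly mean convex.
* The functions $\log v_n$ are uniformly bounded in $C^1$. Locally in $C^1$, $v_n$ converges to the function $v$ that equals $1$ on $B$ and $e^{-\omega}$ on $\{s\ge0\}$. All slices with $s\ge0$ are minimal for $v\hat g$.

**Confinement.** We claim that, for each $C$ and all large $n$, every connected closed $g_n$-minimal surface of area at most $C$ lies in $B\setminus\{s\ge-1/n\}$.

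Take a sequence of such surfaces with $n\to\infty$. By mean convexity, each meets the core $B\setminus\{s>-\delta\}$. Their mean curvatures for $\hat g_n$ are bounded, so by monotonicity their diameters are bounded. They subconverge to an integral varifold $V$ that is stationary for $v\hat g$, and they converge to $\operatorname{spt}V$ in the Hausdorff sense. So $\operatorname{spt}V$ is compact and connected, and it meets the core.

Suppose $s$ attains a maximum $s_*\ge0$ on $\operatorname{spt}V$. If $s_*>0$, the metric $v\hat g$ is smooth near that slice. If $s_*=0$, then $V$ lies in $B$, where $v=1$ and $dv=0$, so $V$ is stationary for the smooth metric $g$. In both cases (F5) makes the slice $\{s=s_*\}$ a component of $\operatorname{spt}V$, which is impossible. So $\operatorname{spt}V$ lies in the interior of $B$, and the claim follows.

**A uniform bound for $W_2(g_n)$.** Use polar coordinates $(\vartheta,\xi)\in(0,\pi)\times S^2$ on $S^3$. Identify $M_2$ with $S^3$ so that $\Sigma\times[1,2]$ is a band of latitudes, and stretch this band to obtain $M_n$. Then
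$$g_n\le T_n^2\,d\vartheta^2+C_0\,g_{S^2}$$
for some $T_n$, with $C_0$ independent of $n$. The sweepout of Section 6 is
$$S_a=\{a_0+a_1\cos\vartheta+a_2\,\xi_1\sin\vartheta=0\},\qquad |a|=1.$$

Let $q=(1,0,0)\in S^2$. Let $G_\mu$, $\mu\ge1$, be the conformal dilations of $S^2$ with $G_1=\mathrm{id}$ that push $S^2\setminus\{q\}$ towards $-q$ as $\mu\to\infty$. Put $\Psi(\vartheta,\xi)=(\vartheta,G_\mu\xi)$.

Almost every meridian meets $\Psi(S_a)$ at most twice. Splitting the area element into horizontal and vertical parts and using the coarea formula, we get
$$|\Psi(S_a)|_{g_n}\le8\pi C_0+T_n\sqrt{C_0}\int_0^\pi\operatorname{length}G_\mu\big(S_a\cap\{\vartheta=c\}\big)\,dc .$$
Almost every slice is a round circle or is empty, so the integrand is at most $2\pi$. As $\mu\to\infty$ it tends to $0$, uniformly over slices at distance at least $\beta$ from $q$. The other slices satisfy $|a_0+a_1\cos c+a_2\sin c|\le\beta$. The measure of such $c$ tends to $0$ with $\beta$, uniformly in $a$ by compactness. So the integral tends to $0$ uniformly in $a$.

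Fix $\mu$ large, depending on $n$. To make $\Psi$ smooth, interpolate $\mu$ to $1$ in balls of radius $\eta$ about the poles, using a fixed rescaled profile. The Lipschitz constant does not depend on $\eta$, so areas change by $O(\eta^2)$. Hence $W_2(g_n)\le8\pi C_0+1$.

**Conclusion.** Take $n$ large. By confinement, Theorem B applies to $W_1$ and $W_2$ on $(M_n,g_n)$, and the only available minimal sphere is $\Gamma$. So $\Gamma$ exists and, since it is unstable, $W_1=W_2=|\Gamma|$. This contradicts Lemma 7. ∎

## 8. Proof of Theorem A

**Bumpy metrics.** For $k\in\{0,1,2,3\}$, let $S_j\to V_k$ be given by Theorem B.

First, $V_k$ contains a projective plane. Its lift is a union of disjoint spheres in $S^3$, and their complementary regions are the vertices of a finite tree. Choose a side $\Omega_j$ of the lift of $S_j$. A subsequence converges in $L^1$ to a union $\Omega$ of these regions, and the antipodal map exchanges $\Omega$ with its complement. So the antipodal map fixes no vertex of the tree, and must flip an edge. The corresponding invariant sphere covers a minimal projective plane $\Pi_k$.

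*Case 1: some minimal sphere or projective plane $\Sigma$ has $\tilde\Sigma$ stable.* A component of the lift of $\Sigma$ bounds a ball $B\subset S^3$ whose interior is disjoint from its antipodal image. Its boundary is strictly stable by bumpiness. Proposition 8 gives two minimal spheres in the interior, and these project to two distinct minimal spheres in $\mathbb{RP}^3$. Together with $\Pi_0$, this is the second alternative.

*Case 2: every such $\tilde\Sigma$ is unstable.* Suppose $V_k$ has a component other than $\Pi_k$. Then (F7) gives a stable minimal sphere in an open ball bounded by the lift of $\Pi_k$. That ball projects injectively to $\mathbb{RP}^3$, a contradiction. So $V_k$ is supported on $\Pi_k$, and Theorem B gives
$$W_k=|\Pi_k|,\qquad k=0,1,2,3. \tag{3}$$
If both alternatives failed, there would be only finitely many minimal spheres and projective planes. Lemma 7 would give $W_0<W_1<W_2<W_3$, so the four $\Pi_k$ would be distinct. This is a contradiction.

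**Positive Ricci curvature.** Approximate $g$ by bumpy metrics of positive Ricci curvature. These have no stable two-sided closed minimal surfaces, so they satisfy (3). The widths depend continuously on the metric. By (F6), applied to the lifts, (3) also holds for $g$.

There is no minimal sphere in $(\mathbb{RP}^3,g)$, since (F7) would give a stable sphere between its two lifts. So either there are infinitely many minimal projective planes, or Lemma 7 shows that $\Pi_0,\dots,\Pi_3$ have distinct areas. ∎

## 9. The equivariant multiplicity one theorem

The following corollary contains [LWY, Theorem 1.3]. It uses one more classical result [K, Theorem 1.2 and the remarks after it]. Suppose orientable surfaces of genus $\mathfrak g$ in a closed orientable three-manifold are a.m. in small annuli and converge to a minimal surface $\sum m_i\Gamma_i$. Then one-sided components have even multiplicity, and
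$$\tfrac12\sum m_i\,b_1(\Gamma_i;\mathbb Q)\le\mathfrak g. \tag{4}$$

**Corollary.** *Let a finite group $G$ act freely and isometrically on a closed orientable three-manifold $\hat M$, with any metric. Let $\Lambda$ be a saturated set in $\hat M/G$ with $W>\sigma$, whose surfaces lift to orientable surfaces of genus $\mathfrak g$. Then there is a $G$-invariant minimal surface $\sum m_i\Gamma_i$ in $\hat M$ of mass $\#G\cdot W$ that satisfies (4). Every $\Gamma_i$ with $\tilde\Gamma_i$ unstable is two-sided and has $m_i=1$.*

*Proof.* If the metric on $\hat M/G$ is bumpy, lift the conclusion of Theorem B. Finite covers preserve the first Jacobi eigenvalue, so $m_i=1$ when $\tilde\Gamma_i$ is unstable. The remaining assertions follow from [K].

In general, approximate by bumpy metrics. The resulting varifolds in $\hat M/G$ are tame. Lemma 2 and Step 1 of Lemma 5, with $Q=\emptyset$, do not use nondegeneracy, and their proofs apply unchanged to smoothly converging metrics. So the lifted varifolds subconverge to some $\sum m_i\Gamma_i$, smoothly away from finitely many points. If $\tilde\Gamma_i$ is unstable, their supports near $\Gamma_i$ are single graphs converging smoothly. These graphs have unstable two-sided covers, so $\Gamma_i$ is two-sided and $m_i=1$.

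Finally, over $\Gamma_i$ minus finitely many discs, each connected sheet is a punctured copy of $\Gamma_i$ or of $\tilde\Gamma_i$. For one-sided $\Gamma_i$ we have $b_1(\tilde\Gamma_i)=2b_1(\Gamma_i)$. Cutting a surface along circles and capping them off does not increase $b_1$. So (4) passes to the limit. ∎

## References

[BBEN] H. Bray, S. Brendle, M. Eichmair, A. Neves, *Area-minimizing projective planes in 3-manifolds*, Comm. Pure Appl. Math. 63 (2010).

[CD] T. Colding, C. De Lellis, *The min-max construction of minimal surfaces*, Surveys in Differential Geometry VIII (2003).

[CL] A. C.-P. Chu, Y. Li, *Existence of 5 minimal tori in 3-spheres of positive Ricci curvature*, arXiv:2409.09315.

[CS] H. I. Choi, R. Schoen, *The space of minimal embeddings of a surface into a three-dimensional manifold of positive Ricci curvature*, Invent. Math. 81 (1985).

[DP] C. De Lellis, F. Pellandini, *Genus bounds for minimal surfaces arising from min-max constructions*, J. Reine Angew. Math. 644 (2010).

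[HK] R. Haslhofer, D. Ketover, *Minimal 2-spheres in 3-spheres*, Duke Math. J. 168 (2019).

[K] D. Ketover, *Genus bounds for min-max minimal surfaces*, J. Differential Geom. 112 (2019).

[KMN] D. Ketover, F. C. Marques, A. Neves, *The catenoid estimate and its geometric applications*, J. Differential Geom. 115 (2020).

[LWY] X. Li, T. Wang, X. Yao, *Minimal surfaces with low genus in lens spaces*, arXiv:2406.12584.

[MPR] W. Meeks, J. Pérez, A. Ros, *Local removable singularity theorems for minimal laminations*, J. Differential Geom. 103 (2016).

[MSY] W. Meeks, L. Simon, S.-T. Yau, *Embedded minimal surfaces, exotic spheres, and manifolds with positive Ricci curvature*, Ann. of Math. 116 (1982).

[P] J. Pitts, *Existence and regularity of minimal surfaces on Riemannian manifolds*, Princeton University Press, 1981.

[Sc] R. Schoen, *Estimates for stable minimal surfaces in three-dimensional manifolds*, Ann. of Math. Studies 103 (1983).

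[Si] L. Simon, *Lectures on geometric measure theory*, Australian National University, 1983.

[So] A. Song, *Existence of infinitely many minimal hypersurfaces in closed manifolds*, Ann. of Math. 197 (2023).

[SS] L. Sarnataro, D. Stryker, *Optimal regularity for minimizers of the prescribed mean curvature functional over isotopies*, arXiv:2304.02722.

[SSWZ] L. Sarnataro, D. Stryker, Z. Wang, X. Zhou, *Existence of free boundary minimal disks in convex regions*, arXiv:2606.02396.

[SW] B. Solomon, B. White, *A strong maximum principle for varifolds that are stationary with respect to even parametric elliptic functionals*, Indiana Univ. Math. J. 38 (1989).

[W87] B. White, *Curvature estimates and compactness theorems in 3-manifolds for surfaces that are stationary for parametric elliptic functionals*, Invent. Math. 88 (1987).

[W10] B. White, *The maximum principle for minimal varieties of arbitrary codimension*, Comm. Anal. Geom. 18 (2010).

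[W17] B. White, *On the bumpy metrics theorem for minimal submanifolds*, Amer. J. Math. 139 (2017).

[WZ] Z. Wang, X. Zhou, *Existence of four minimal spheres in $S^3$ with a bumpy metric*, arXiv:2305.08755.

[Z] X. Zhou, *On the multiplicity one conjecture in min-max theory*, Ann. of Math. 192 (2020).
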